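\documentclass{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Dgm}{Dgm}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ext}{Ext}

\title{Universal Distances for Extended Persistence\\ on Fixed Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer, Botnan, and Fluhr showed that two extended persistence diagrams of piecewise linear functions can be realized, on a complex built for that pair, by functions whose uniform distance is the bottleneck distance.
We remove both the finiteness assumption and the dependence on the pair: for $n\ge2$, one $n$-dimensional complex serves all continuous functions on connected finite $n$-complexes with given Betti numbers.
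More generally, we realize any $k$ diagrams simultaneously with distortion $k-1$, and we show that this constant is optimal for every $k$.
Finally, we turn to closed manifolds and homology modulo two.
There the bottleneck distance is universal if and only if the dimension is odd, and we determine the universal distance on each closed surface.
\end{abstract}

\section{Introduction}

Persistent homology describes a real-valued function through the homology of its sublevel sets.
Taking superlevel sets into account as well leads to the \emph{extended persistence diagram} $\Dgm(f)$ of Cohen-Steiner, Edelsbrunner, and Harer \cite{CSEH09}.
A distance between diagrams, by which we mean an extended pseudometric, is \emph{stable} for a class of spaces if it never exceeds $\|f-g\|_\infty$ for functions $f,g$ on a space in the class.
The largest stable distance is called \emph{universal}.

Bauer, Botnan, and Fluhr \cite[Theorem 1.1]{BBF20} proved that the bottleneck distance $d_B$ is universal for piecewise linear (PL) functions on connected finite complexes.
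For two such diagrams at finite distance, they construct a complex carrying functions $f,g$ with these diagrams and with $\|f-g\|_\infty$ equal to the bottleneck distance.
Their construction attaches a new piece for each pair in an optimal matching.
It therefore needs finite diagrams, and the resulting domain depends on the two diagrams.
Its dimension may also exceed that of the given domains.

Our first theorem removes these restrictions and treats any number of diagrams at once.
It applies to \emph{$q$-tame} functions, a class of bounded functions on path-connected spaces that includes every continuous function on a connected finite complex.
A \emph{window} $W$ specifies which parts of the diagram are recorded, and every admissible upset in the sense of \cite{BBF20} gives a window.
Section~\ref{sec:prelim} contains the definitions.

\begin{thm}\label{thm:main}
Let $W$ be a window, let $k\ge2$, and let $\mu_1,\dots,\mu_k$ be $W$-diagrams of $q$-tame functions at finite distance from one another.
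Then there are a connected countable simplicial complex $X$ and $q$-tame functions $f_1,\dots,f_k\colon X\to\R$ with $\Dgm_W(f_i)=\mu_i$ and
\[
d_B(\mu_i,\mu_l)\le\|f_i-f_l\|_\infty\le(k-1)\,d_B(\mu_i,\mu_l)\qquad\text{for all }i,l.
\]
If the $\mu_i$ come from continuous functions on connected finite complexes of dimension at most $n$, where $n\ge2$, then in addition:
\begin{enumerate}[(a)]
\item $X$ can be chosen finite and of dimension $n$, with the $f_i$ piecewise linear if the $\mu_i$ are finite.
\item For the full window, $X$ can be chosen to be a complex $X_{n,\beta}$ that depends only on $n$ and on the common Betti numbers $\beta$ of the given domains.
\end{enumerate}
\end{thm}

The case of two finite diagrams contains the theorem of \cite{BBF20}.
In general, the case $k=2$ shows that $d_B$ is universal for all $q$-tame functions, and also for continuous functions on the single space $X_{n,\beta}$.
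One might hope that any number of diagrams can be realized isometrically, or at least with bounded distortion.
This fails on every domain.

\begin{thm}\label{thm:sharp}
Let $k\ge2$ and let $W$ be a window that records more than $\Ext_0$.
There are $W$-diagrams $\mu_i$ of PL functions, indexed by $i\in\Z/k$, with $0<d_B(\mu_i,\mu_{i+1})\le1$ and the following property.
Any $q$-tame functions $f_i$ on a common space with $\Dgm_W(f_i)=\mu_i$ satisfy
\[
\max_i\|f_i-f_{i+1}\|_\infty\ge k-1.
\]
In particular, the constant in Theorem~\ref{thm:main} is optimal.
\end{thm}

It remains to ask whether the domain can be prescribed.
The original setting of \cite{CSEH09} is that of closed manifolds with coefficients in $\mathbb F_2$, and here the answer depends on the manifold.
All our manifolds are closed, connected, and PL.

\begin{thm}\label{thm:mfd}
Consider full diagrams of continuous functions, with coefficients in $\mathbb F_2$.
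\begin{enumerate}[(a)]
\item Let $N$ be a sphere or a connected sum of products of two spheres, of dimension at least two, or let $N$ be the projective plane or the Klein bottle.
Any two diagrams $\mu,\nu$ of functions on $N$ are realized by functions $f,g\colon N\to\R$ with $\|f-g\|_\infty=d_B(\mu,\nu)$.
\item The bottleneck distance is universal for the class of $n$-manifolds, $n\ge1$, if and only if $n$ is odd.
For even $n$, there is a stable distance that is not bounded by any multiple of $d_B$.
\item On each surface $N$, the universal distance is the length metric that $d_B$ induces on the set of diagrams of functions on $N$.
It equals $d_B$ if and only if $N$ is orientable, the projective plane, or the Klein bottle.
\end{enumerate}
\end{thm}

The closest earlier result on a fixed domain is due to d'Amico, Frosini, and Landi \cite{dAFL10}.
They realize pairs of possibly infinite sublevel set diagrams in degree zero on the $2$-sphere.
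Lesnick \cite{Les15} proved universality for sublevel set persistence in any one degree, with a varying domain.
The idea of gluing pages along a spine, which we use throughout, is taken from \cite{BBF20}.
For sublevel set persistence and $k=3$, the lower bound $2$ can be deduced from an example of de Silva and Nanda, reproduced in \cite{BdSN17}, of three diagrams without a common midpoint.
Our example for general $k$ uses monodromy of persistence diagrams along a loop, a phenomenon studied in \cite{CEF13,Hic22,CFSW25}.

We do not treat unbounded functions, which are allowed in \cite{BBF22}.
We also do not determine the universal distance on an arbitrary fixed manifold of dimension three or more.

\section{Preliminaries}\label{sec:prelim}

We use singular homology with coefficients in a field $K$, and the maximum norm on $\R^2$.
A persistence module $(V_t)_{t\in\R}$ is \emph{$q$-tame} if $V_s\to V_t$ has finite rank whenever $s<t$.
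We need two known results.
\begin{enumerate}[(P1)]
\item A $q$-tame module has a persistence diagram, which is locally finite away from the diagonal.
The diagrams of $\delta$-interleaved $q$-tame modules have bottleneck distance at most $\delta$.
The sublevel set homology of a continuous function on a finite complex is $q$-tame \cite{CdSGO16}.
\item The \emph{radical} $t\mapsto\sum_{s<t}\operatorname{im}(V_s\to V_t)$ of a $q$-tame module is a direct sum of interval modules, whose endpoints are the points of the diagram of $V$ \cite{CCBdS16}.
\end{enumerate}

\subsection{The Extended Persistence Diagram}

A bounded continuous function $f$ on a nonempty path-connected space $X$ is \emph{$q$-tame} if the modules $H_j(\{f\le t\})$ and $H_j(\{-f\le t\})$ are $q$-tame for every $j$.
Each $H_j(X)$ is then finite-dimensional, and it is filtered by
\[
F_t=\operatorname{im}\bigl(H_j(\{f\le t\})\to H_j(X)\bigr),\qquad
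G_t=\operatorname{im}\bigl(H_j(\{f\ge t\})\to H_j(X)\bigr).
\]
Choose a basis of $H_j(X)$ such that each $F_t$ and each $G_t$ is spanned by a subset of it.

\begin{dfn}
The \emph{extended persistence diagram} $\Dgm(f)$ consists of the following multisets, for $j\ge0$.
\begin{itemize}
\item $\Ord_j(f)$ is formed by the finite points $(b,d)$, $b<d$, of the diagram of $H_j(\{f\le t\})$.
\item $\Rel_{j+1}(f)$ is formed by the points $(-b,-d)$ with $(b,d)\in\Ord_j(-f)$.
\item $\Ext_j(f)$ has one point $(b,d)=(\inf\{t:x\in F_t\},\sup\{t:x\in G_t\})$ for each basis vector~$x$.
\end{itemize}
\end{dfn}

For PL functions, the exact sequence of the pair $(X,\{f\ge t\})$ identifies these with the subdiagrams of \cite{CSEH09}, and hence with those of \cite{BBF20}.
The multiset $\Ext_0(f)$ is the single point $(m,M)=(\inf f,\sup f)$, and all other points lie in $[m,M]^2$.
Using strict inequalities for the sublevel and superlevel sets does not change the diagram.

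For $L>\|f\|_\infty$, the module
\begin{equation}\label{eq:E}
E_t(f)=F_t/G_{2L-t}
\end{equation}
has one bar with endpoints $(b,2L-d)$ for each $(b,d)\in\Ext_j(f)$.
In particular, $\Ext_j(f)$ does not depend on the basis.

\subsection{Windows and the Bottleneck Distance}

The multisets $\Ord_j$ and $\Rel_{j+1}$ each lie in an open half-plane bounded by the diagonal.
For $j\ge1$, the diagonal also divides the plane of $\Ext_j$ into two open half-planes.
A \emph{window} $W$ is any selection of these half-planes.
If both halves for $\Ext_j$ are selected, we call the whole plane a \emph{chart} of $W$.
Every other selected half-plane is a chart by itself.
The \emph{$W$-diagram} $\Dgm_W(f)$ consists of $(m,M)$ and the points of $\Dgm(f)$ in the charts.
The \emph{full} window selects everything.

\begin{dfn}
A \emph{matching} of two $W$-diagrams consists of a bijection in each plane chart and a partial bijection in each half-plane chart.
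Its \emph{cost} is the supremum of $|m-m'|$, $|M-M'|$, the distances between matched points, and the distances $|b-d|/2$ of unmatched points from the diagonal.
The \emph{bottleneck distance} $d_B$ is the infimum of the costs.
\end{dfn}

For admissible upsets, this is the distance of \cite{BBF20} in the coordinates $(b,d)$.
By local finiteness, diagrams at distance zero are equal.

\begin{lem}[Stability]\label{lem:stab}
For $q$-tame $f,g\colon X\to\R$ we have $d_B(\Dgm_W(f),\Dgm_W(g))\le\|f-g\|_\infty$.
\end{lem}

\begin{proof}
Let $\delta=\|f-g\|_\infty$. For $\Ord$ and $\Rel$, apply (P1).
The identity of $H_j(X)$ induces a $\delta$-interleaving of $E(f)$ and $E(g)$.
For large $L$ all their bars are long, so (P1) gives a bijection of cost at most $\delta$.
If a chart is only half of this plane, a point whose partner lies outside the chart is within $\delta$ of the diagonal and can be left unmatched.
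\end{proof}

\section{Properties of Extended Persistence Diagrams}

We often use the fact that a sublevel or superlevel set of a simplexwise linear function deformation retracts onto the full subcomplex spanned by the vertices it contains.

A \emph{page} with range $[m,M]$ is a connected finite complex with a continuous function to $[m,M]$ and a distinguished edge, the \emph{spine}, along which the function runs linearly from $m$ to $M$.

\begin{lem}[Additivity]\label{lem:add}
Glue countably many pages with the same range along their spines.
Suppose that in each degree only finitely many pages have points other than $(m,M)\in\Ext_0$.
Then the resulting function is $q$-tame, and apart from $\Ext_0$ its diagram is the sum of the diagrams of the pages.
\end{lem}

\begin{proof}
For $t>m$, the set $\{f<t\}$ meets the spine in a nonempty interval.
By Mayer--Vietoris and compactness of singular chains, its reduced homology is the direct sum of the contributions of the pages, naturally in $t$.
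The same holds for $\{f>t\}$ and for the whole space.
A summand with empty diagram has zero structure maps between distinct levels, by (P2), so the sum is $q$-tame.
\end{proof}

\begin{lem}[Extension]\label{lem:ext}
Let $Y$ be a full subcomplex of a finite complex $X$.
Each continuous $\phi\colon Y\to[m,M]$ has a continuous extension $f\colon X\to[m,M]$ such that $\{f\le t\}$ deformation retracts onto $\{\phi\le t\}$ for every $t<M$.
The extension is $1$-Lipschitz in $(\phi,M)$, and it is PL if $\phi$ is.
\end{lem}

Here and below, the Lipschitz condition refers to the supremum norm on both parameters and functions.

\begin{proof}
Let $Z$ be the full subcomplex on the vertices outside $Y$.
Write points of $X$ in join coordinates as $(1-s)y+sz$ with $y\in Y$ and $z\in Z$, and put $f=(1-s)\phi(y)+sM$.
The retraction decreases $s$ to $0$.
\end{proof}

\begin{lem}[Dimension]\label{lem:dim}
Let $f$ be continuous on a connected finite complex $X$ of dimension at most $n$.
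Then $\Ord_j(f)$, $\Rel_{j+1}(f)$, and $\Ext_{j+1}(f)$ are empty for $j\ge n$, and $b\ge d$ for all $(b,d)\in\Ext_n(f)$.
\end{lem}

\begin{proof}
By stability we may assume that $f$ is PL.
There are no simplices above dimension $n$, so the $n$th homology of any subpolyhedron injects into $H_n(X)$, and each class has a unique representing cycle.
A nonzero cycle cannot lie in both $\{f\le s\}$ and $\{f\ge t\}$ if $s<t$.
\end{proof}

\begin{lem}[Duality]\label{lem:dual}
Let $K=\mathbb F_2$ and let $f$ be continuous on an $n$-manifold $N$.
Reflection in the diagonal takes $\Ord_j(f)$ to $\Rel_{n-j}(f)$, and $\Ext_j(f)$ to $\Ext_{n-j}(f)$.
If $t$ is not a coordinate of a point of any $\Ext_j(f)$, then $G_t=F_t^\perp$ for the intersection form.
\end{lem}

\begin{proof}
For generic PL functions, the first statement is the Duality Theorem of \cite{CSEH09}.
It extends to continuous functions by stability.

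For the second, suppose first that $f$ is PL and $t$ is not a vertex value.
In degree $n-j$, the space $G_t$ is the kernel of
\[
H_{n-j}(N)\to H_{n-j}(N,\{f\ge t\})\cong H^j(\{f\le t\}).
\]
This map restricts the Poincar\'e dual of a class, so its kernel is $F_t^\perp$.
In general, both filtrations are constant near $t$, so a sufficiently close PL approximation has the same $F_t$ and $G_t$.
\end{proof}

\section{Universality on a Fixed Complex}

We construct pages for the points of $\Ext_j$, and then a single page for an entire multiset $\Ord_j$.
After that we show how matchings supply the parameters of these pages.

\subsection{Lifting Points}

\begin{lem}\label{lem:point}
Let $j\ge1$.
There is a complex of dimension $j+1$ that carries, for all $m\le M$ and $(b,d)\in[m,M]^2$, a PL page whose diagram consists of $(m,M)\in\Ext_0$ and $(b,d)\in\Ext_j$.
Its function is $1$-Lipschitz in $(m,M,b,d)$.
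If $j\ge2$ and only points with $b\ge d$ are required, a complex of dimension $j$ suffices.
\end{lem}

\begin{proof}
Let $S=\partial\Delta^{j+1}$, with vertices $e_0,\dots,e_{j+1}$.
Triangulate $S\times[0,1]$ by the chains in the product order, and extend linearly the values
\[
(e_0,0)\mapsto m,\quad(e_r,0)\mapsto b,\quad(e_0,1)\mapsto d,\quad(e_r,1)\mapsto M\qquad(r\ge1).
\]
The spine joins $(e_0,0)$ to $(e_1,1)$.
Every maximal simplex has a vertical edge, so the function is nondecreasing in the vertical direction.
Hence a sublevel set retracts to its part in $S\times\{0\}$, which is contractible for $m\le t<b$ and is the whole sphere for $t\ge b$.
Likewise, a superlevel set retracts to its part in $S\times\{1\}$, which is contractible for $d<t\le M$ and is the whole sphere for $t\le d$.

For $b\ge d$, take $S$ with two new vertices $u,v$ and the triangles $ue_0e_1$ and $ue_1v$.
Assign the values $m,d,b,M$ to $u$, $e_0$, the remaining $e_r$, and $v$, respectively, and take $uv$ as the spine.
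Consider a nonempty full subcomplex spanned by the vertices below, or above, some level.
It is contractible unless it contains $S$, in which case it retracts onto $S$.
This gives the same diagram.
\end{proof}

\subsection{Lifting Multisets}

Infinitely many bars must now fit into one cube.
We place each bar on a plateau of a monotone function, at a height chosen so that the modification becomes small for short bars.
For $m\le M$, let
\[
\kappa(t)=\max(m,\min(t,M)).
\]
This function is nondecreasing in $t$ and jointly $1$-Lipschitz in $(t,m,M)$.

Fix $n\ge2$, real numbers $t_-<t_+$, and a countable set $A$.
For each $\alpha\in A$, fix a degree $j_\alpha\in\{0,\dots,n-1\}$ and an \emph{anchor} $t_\alpha\in(t_-,t_+)$.
A \emph{parameter} is a family $\omega=(m,M,(b_\alpha,d_\alpha)_{\alpha\in A})$ with $t_-\le m\le M\le t_+$ and
\begin{equation}\label{eq:param}
a_\alpha:=\kappa(t_\alpha)\le b_\alpha\le d_\alpha\le M,\qquad d_\alpha-a_\alpha\to0.
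\end{equation}
The last condition means that for each $\varepsilon>0$, only finitely many of the differences exceed $\varepsilon$.

Let $Q=[0,1]^n$ and let $\Lambda=[0,1]\times\{\frac12\}^{n-1}$ be its axis.
Let $P_n$ be the $n$-dimensional complex obtained from $Q$ by attaching a cone over $\Lambda$.
Its spine joins the point of $\Lambda$ with $x_1=0$ to the apex.

\begin{lem}\label{lem:cube}
There are continuous functions $\phi_\omega\colon Q\to[m,M]$, which are $1$-Lipschitz in $\omega$ and are PL if $A$ is finite, with the following properties.
\begin{enumerate}[(a)]
\item We have $\phi_\omega=m$ on the facet $x_1=0$, and $\Ord_j(\phi_\omega)$ consists of the points $(b_\alpha,d_\alpha)$ with $j_\alpha=j$ and $b_\alpha<d_\alpha$.
\item The extension to $P_n$ given by Lemma~\ref{lem:ext} is a page.
Its diagram consists of these ordinary points and $(m,M)\in\Ext_0$.
\end{enumerate}
\end{lem}

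\begin{proof}
\emph{Construction.}
Number the elements of $A$ by positive integers.
In $[t_-,t_+]$, insert an interval of length $2^{-\alpha}$ at $t_\alpha$ for each $\alpha$.
Rescaling the result and collapsing the inserted intervals gives a continuous nondecreasing surjection $\theta\colon[0,1]\to[t_-,t_+]$.
There are disjoint nondegenerate closed intervals $J_\alpha\subset(0,1)$ on which $\theta=t_\alpha$, and $\theta$ is PL if $A$ is finite.
Outside the slabs $Q_\alpha=J_\alpha\times[0,1]^{n-1}$, put
\[
\phi_\omega(x)=\kappa(\theta(x_1)).
\]

Identify $Q_\alpha$ affinely with the unit cube, and write $j=j_\alpha$.
Let $C$ be its boundary with the open facet $x_n=1$ removed.
This is an $(n-1)$-ball, and since $n\ge2$ it contains the two facets $x_1=0,1$.
Put
\[
B=C\cup\bigl([0,1]^j\times\{\tfrac12\}^{n-1-j}\times\{1\}\bigr).
\]
As $B$ arises from $C$ by attaching a $j$-cell, it is homotopy equivalent to $S^j$.
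Independently of $\omega$, triangulate $\partial Q_\alpha$ so that $C$ and $B$ are full subcomplexes, and take the cone from the center of $Q_\alpha$.
Assign the value $a_\alpha$ to the vertices of $C$, the value $b_\alpha$ to the other vertices of $B$, and the value $d_\alpha$ to all remaining vertices.
Extend linearly.
On the facets $x_1=0,1$ of the slab, this agrees with $\kappa(\theta(x_1))$.
The Lipschitz property holds at vertices and outside the slabs, and hence everywhere.

\emph{Reduction to the PL case.}
For a finite subset $A'\subseteq A$, perform the construction only on the slabs indexed by $A'$.
In doing so, replace $\theta$ by a nondecreasing PL approximation that agrees with $\theta$ at $0$, at $1$, and on the $J_\alpha$ with $\alpha\in A'$.
By \eqref{eq:param}, these PL functions converge uniformly to $\phi_\omega$ as $A'$ grows and the approximation improves.
Thus $\phi_\omega$ is continuous.
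The finite multisets asserted for $A'$ converge in the bottleneck distance to those asserted for $A$.
By stability, it suffices to treat finite $A$ and PL $\theta$.

\emph{Sublevel sets.}
Cut $Q$ along the hyperplanes $x_1\in\partial J_\alpha$.
For $t\ge m$, the set $\{\phi_\omega\le t\}$ is a chain of pieces, with consecutive pieces meeting in an $(n-1)$-cube.
The pieces outside the slabs are boxes.
The piece in $Q_\alpha$ is present when $t\ge a_\alpha$.
It retracts onto $C$ for $t<b_\alpha$, retracts onto $B$ for $b_\alpha\le t<d_\alpha$, and is the whole slab for $t\ge d_\alpha$.
By Mayer--Vietoris, the reduced homology is naturally the direct sum of the reduced homologies of the pieces.
This proves (a).
By Lemma~\ref{lem:ext}, the extension to the contractible complex $P_n$ has the same ordinary points.

\emph{Superlevel sets.}
Use the same cuts for $\{\phi_\omega\ge t\}$.
A nonempty piece in a slab is star-shaped about the center, which lies on $\Lambda$.
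The other nonempty pieces, and the nonempty intersections of pieces, are products of an interval or a point with $[0,1]^{n-1}$.
So each of these sets is either empty, or is contractible and meets $\Lambda$ in a contractible set.
By Mayer--Vietoris, the inclusion
\[
\{\phi_\omega\ge t\}\cap\Lambda\longrightarrow\{\phi_\omega\ge t\}
\]
is an isomorphism on homology.
By excision, the superlevel set in $P_n$ therefore has the homology of its part in the cone over $\Lambda$.
For $t\le M$, that part is star-shaped about the apex.
Hence there are no relative points, which proves (b).
\end{proof}

\subsection{Lifting Matchings}

Let $\mu_1,\dots,\mu_k$ be distinct $W$-diagrams at finite distance, and write $\delta_{il}=d_B(\mu_i,\mu_l)$.
Let $(m_i,M_i)$ be the point of $\mu_i$ in $\Ext_0$, and let $\kappa_i$ be the associated function $\kappa$.
Fix a tree $T$ with vertex set $\{1,\dots,k\}$.

\begin{lem}\label{lem:tracks}
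For each chart there are a countable set $A$ and points $w_{\alpha i}=(b_{\alpha i},d_{\alpha i})\in[m_i,M_i]^2$ in the closure of the chart, for $\alpha\in A$ and $1\le i\le k$, such that the following hold.
\begin{enumerate}[(a)]
\item For each $i$, those $w_{\alpha i}$ that lie in the chart form the part of $\mu_i$ in that chart.
\item For every edge $il$ of $T$, we have $\|w_{\alpha i}-w_{\alpha l}\|\le\delta_{il}$.
\item In an ordinary chart there are anchors $t_\alpha\in[\min_im_i,\max_iM_i]$ for which \eqref{eq:param} holds for every~$i$.
\end{enumerate}
The set $A$ is finite if the diagrams are finite in the chart.
\end{lem}

\begin{proof}
For an edge $il$, put $\delta=\delta_{il}>0$.
We first find a matching in the chart that has cost at most $\delta$ and only finitely many pairs.
This is clear in a plane chart, where the multisets are finite.
In a half-plane chart, call a point \emph{long} if its distance from the diagonal exceeds $\delta$.
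There are finitely many long points, so for some $\varepsilon>0$ all their distances exceed $\delta+2\varepsilon$.
In a matching of cost less than $\delta+\varepsilon$, each long point has a partner among the finitely many points farther than $\varepsilon$ from the diagonal.
Delete all pairs that contain no long point.
The points that become unmatched cost at most $\delta$.
Only finitely many matchings arise in this way, so one of them has cost at most $\delta$.

Choose such a matching for each edge of $T$.
Join matched points by edges, regarding the copies of a multiple point as distinct, and let $A$ be the set of components of this graph.
A path without backtracking projects to a path without backtracking in $T$.
So each component $\alpha$ maps isomorphically onto a subtree $T_\alpha$.
For $i\in T_\alpha$, let $w_{\alpha i}$ be the corresponding point of $\mu_i$.

For $l\notin T_\alpha$, which can occur only in a half-plane chart, let $i$ be the vertex of $T_\alpha$ nearest to $l$ and put
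\[
w_{\alpha l}=(\kappa_l(z),\kappa_l(z)),\qquad z=\tfrac12(b_{\alpha i}+d_{\alpha i}).
\]
These points lie on the diagonal, so (a) holds.
Property (b) holds on the edges of $T_\alpha$ by the choice of the matchings.
If an edge $il$ leaves $T_\alpha$ at $i$, then $w_{\alpha i}$ is unmatched along it, and so
\[
|b_{\alpha i}-\kappa_l(z)|=|\kappa_i(b_{\alpha i})-\kappa_l(z)|\le\max\{|b_{\alpha i}-z|,|m_i-m_l|,|M_i-M_l|\}\le\delta_{il}.
\]
The same estimate applies to $d_{\alpha i}$.
On an edge disjoint from $T_\alpha$, both ends use the same $z$, and (b) follows from the Lipschitz property of $\kappa$.

For (c), take $t_\alpha=\min_{i\in T_\alpha}b_{\alpha i}$.
Monotonicity gives $\kappa_l(t_\alpha)\le b_{\alpha l}$ for all $l$.
All but finitely many components consist of a single point $(b,d)$, and for these $d_{\alpha l}-\kappa_l(t_\alpha)\le d-b$ for all $l$.
These lengths tend to zero by local finiteness.
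\end{proof}

\subsection{Universality of the Bottleneck Distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the diagrams are distinct, by using the same function for equal ones.
Let $T$ be a minimum spanning tree for the weights $\delta_{il}$, and apply Lemma~\ref{lem:tracks} in every chart.
We use the following pages.
\begin{itemize}
\item For the chart $\Ord_j$, we take one copy of $P_{\max(2,j+1)}$, with the functions of Lemma~\ref{lem:cube}.
\item For the chart $\Rel_{j+1}$, we apply the same construction to the diagrams of the negated functions, and negate the results.
\item For a chart of $\Ext_j$, we take one page from Lemma~\ref{lem:point} for each of the finitely many $\alpha\in A$.
\end{itemize}
Glue these along their spines to obtain $X$; if there are no pages, let $X$ be the spine.
The parameters with index $i$ define a function $f_i\colon X\to[m_i,M_i]$.
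By Lemma~\ref{lem:add}, it is $q$-tame and $\Dgm_W(f_i)=\mu_i$.

All pages are $1$-Lipschitz in their parameters, so $\|f_i-f_l\|_\infty\le\delta_{il}$ for every edge $il$ of $T$.
For arbitrary $i$ and $l$, the path between them in $T$ has at most $k-1$ edges.
Each of these has weight at most $\delta_{il}$, since otherwise we could exchange it for $il$ and obtain a lighter tree.
This proves the upper bound, and the lower bound is Lemma~\ref{lem:stab}.

Now suppose that the given domains are finite of dimension at most $n$.
By Lemma~\ref{lem:dim}, we need cube pages only for $0\le j<n$.
We include all $2n$ of them, with $A=\emptyset$ for those outside the window.
We need pages for $\Ext_j$ only for $j\le n$, and for $j=n$ we can use the $n$-dimensional version.
This proves (a).
For the full window, the number of pages for $\Ext_j$ is the Betti number $\beta_j$.
The complex is then determined by $n$ and $\beta$, which proves (b).
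\end{proof}

\section{Optimality of the Constant}

Our example places points along a closed track and advances all of them by one step from each diagram to the next.
After $k$ steps the diagram has returned to itself, but its points have been permuted.
We show that functions which are too close together would force this permutation to appear in the identity map.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
After negating functions if necessary, we may assume that $W$ selects the half-plane of some $\Ord_j$ or one half of some $\Ext_j$.
Put $R=k^2$, and choose a point $(b_0,d_0)$ in this half-plane with $|b_0-d_0|\ge10R$.
We use coordinates $(x,y)$ given by
\[
(b,d)=(b_0+x,d_0+y)\ \text{ for }\Ord_j,\qquad(b,d)=(b_0+x,d_0-y)\ \text{ for }\Ext_j.
\]

The boundary of the square with vertices $(-R,-R)$, $(R,R)$, $(3R,-R)$, $(R,-3R)$ contains $8R$ lattice points.
Number them cyclically as $p_r$, $r\in\Z/8R$, so that $p_r=(r,r)$ for $|r|\le R$.
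The only ones in the open box $U=(-R,R)^2$ are the $p_r$ with $|r|<R$.
Let $\mu_i$ consist of the points $p_r$ with $r\equiv i\pmod k$, together with a point $(m,M)\in\Ext_0$ that is independent of $i$ and whose box $[m,M]^2$ contains them all.
Lemmas~\ref{lem:add}, \ref{lem:point}, and \ref{lem:cube} realize each $\mu_i$ by a PL function on a finite complex.
The diagrams are distinct, and the matching $p_r\mapsto p_{r+1}$ has cost $1$.

Suppose that functions $f_i$ realize the $\mu_i$ and that $\lambda:=\max_i\|f_i-f_{i+1}\|_\infty<k-1$.
Let $V^i$ be the radical of $H_j(\{f_i\le t\})$ in the ordinary case.
In the extended case, let it be the radical of the module \eqref{eq:E} for $f_i$, with one large $L$ for all $i$.
By (P2), we may decompose each $V^i$ into bars.
In both cases $(x,y)$ are the endpoints of a bar up to a fixed translation, and the bars of $V^i$ in $U$ are exactly the $p_r\in U$ with $r\equiv i$.
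For a suitable $t$, every bar in $U$ contains $[t,t+(k+1)\lambda]$.

The identity of the common domain induces interleaving morphisms
\[
\varphi_i\colon V^i_s\to V^{i+1}_{s+\lambda},\qquad\psi_i\colon V^{i+1}_s\to V^i_{s+\lambda}.
\]
For the same reason, $\varphi_{k-1}\cdots\varphi_0$ is the structure map $V^0_s\to V^0_{s+k\lambda}$.
Write all these maps as matrices in the bases given by the bars.
Structure maps are diagonal.
By the usual criterion for a nonzero morphism between interval modules, an entry of $\varphi_i$ or $\psi_i$ from a bar $q$ to a bar $q'$ vanishes unless
\begin{equation}\label{eq:order}
q'\le q+(\lambda,\lambda)\quad\text{in both coordinates.}
\end{equation}

For $0\le i<k$, let $c_i$ be the entry of $\varphi_i$ from $p_i$ to $p_{i+1}$ at the level $t+i\lambda$.
At this level, the entry of $\psi_i\varphi_i$ from $p_i$ to itself is $1$.
By \eqref{eq:order}, any intermediate bar contributing to this entry is within $\lambda$ of $p_i$.
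It therefore lies in $U$, and equals $p_r$ with $r\equiv i+1$ and $|r-i|<k-1$.
This forces $r=i+1$, so $c_i\ne0$.

Now consider the entry of $\varphi_{k-1}\cdots\varphi_0$ from $p_0$ to $p_k$ at the level $t$.
It is a sum over sequences of bars $p_0=q_0,q_1,\dots,q_k=p_k$ whose steps satisfy \eqref{eq:order}.
For such a sequence,
\[
p_k-(k-i)(\lambda,\lambda)\le q_i\le p_0+i(\lambda,\lambda),
\]
and since $k\lambda<R$, every $q_i$ lies in $U$.
So $q_i=p_{r_i}$ with $|r_i|<R$ and $r_i\equiv i$.
Each difference $r_{i+1}-r_i$ is congruent to $1$ modulo $k$ and is at most $\lambda$, so it is at most $1$.
The $k$ differences add up to $k$, so all of them equal $1$.
The entry is therefore $c_0\cdots c_{k-1}\ne0$.
But $p_0$ and $p_k$ are different bars of $V^0$, and the structure map is diagonal.
This is a contradiction.
\end{proof}

\section{Contrasting Odd and Even Dimensions}

From now on $K=\mathbb F_2$ and the window is full.
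By Lemma~\ref{lem:dual}, the diagram of a function on an $n$-manifold is determined by $(m,M)$, the multisets $\Ord_j$ for $j<n$, and the multisets $\Ext_j$ for $0<j\le n/2$.
If $n=2p$, then $\Ext_p$ is symmetric about the diagonal.
This symmetry is the only difficulty.

\subsection{Lifting Diagrams to Manifolds}

Let $n\ge2$, and let $N$ be a connected sum of products $S^p\times S^{n-p}$ with $0<p<n$.
The empty sum is $S^n$, and for $n=2$ we also allow projective planes and Klein bottles as summands.
Each summand contains one or two \emph{standard spheres} through a base point, and together their classes form a basis of $\bigoplus_{0<j<n}H_j(N)$.
They are the two factors $x,y$ of a product, a projective line $x$ in a projective plane, and a fiber $w$ and a section $x$ of a Klein bottle.
In the last case, $w\cdot w=0$ and $w\cdot x=x\cdot x=1$.

\begin{lem}\label{lem:mfd}
Given a parameter $\omega$ as in Lemma~\ref{lem:cube} and a value $c_S\in[m,M]$ for each standard sphere $S$, there is a continuous $f\colon N\to\R$ with range $[m,M]$ that is $1$-Lipschitz in these data.
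Its ordinary points are those of $\phi_\omega$.
Its points in $\Ext_j$, $0<j<n$, are the following.
\begin{itemize}
\item A product contributes $(c_x,c_y)$ in degree $\dim x$ and $(c_y,c_x)$ in degree $\dim y$.
\item A projective plane contributes $(c_x,c_x)$.
\item A Klein bottle contributes $(c_w,c_x)$ and $(c_x,c_w)$ if $c_w\le c_x$.
Otherwise it contributes $(c_x,c_x)$ and $(c_w,c_w)$.
\end{itemize}
\end{lem}

\begin{proof}
The complement of the standard spheres is connected.
Embed the cube $Q$ in it, and join each base point to the facet $x_1=0$ of $Q$ by disjoint arcs.
Let $Y$ be the union of the cube, the arcs, and the spheres.
Define a function on $Y$ by taking $\phi_\omega$ on $Q$ and $m$ on the arcs.
On a standard sphere $S$, viewed as the boundary of a simplex, take the value $m$ at the base vertex and $c_S$ at the other vertices.
Triangulate $N$ with $Y$ as a full subcomplex and apply Lemma~\ref{lem:ext}.

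For $m\le t<M$ we obtain, naturally in $t$,
\[
\widetilde H_*(\{f\le t\})\cong\widetilde H_*(\{\phi_\omega\le t\})\oplus\langle S:c_S\le t\rangle.
\]
The first summand maps to zero in $H_*(N)$ and the second injects.
This determines the ordinary points and shows that $F_t=\langle S:c_S\le t\rangle$ in degrees $0<j<n$.

By Lemma~\ref{lem:dual}, $G_t=F_t^\perp$ for all but finitely many $t$.
Different summands of $N$ are orthogonal, so we may treat them separately.
For a product, $x\in G_t$ exactly when $y\notin F_t$, and vice versa.
For a projective plane, $x\in G_t$ exactly when $x\notin F_t$.
For a Klein bottle, $\langle w\rangle^\perp=\langle w\rangle$ and $\langle x\rangle^\perp=\langle w+x\rangle$.
The listed points follow.
\end{proof}

Let $\mu\ne\nu$ be diagrams of functions on $n$-manifolds, with $\delta=d_B(\mu,\nu)<\infty$.
Lemma~\ref{lem:tracks} with $k=2$, applied in the charts $\Ord_0,\dots,\Ord_{n-1}$, gives two parameters $\omega$ at distance at most $\delta$.
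To realize $\mu$ and $\nu$ on $N$ at distance $\delta$, it therefore suffices to find values $c_S$ for each of them that give the correct extended points and differ by at most $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:mfd}(a)]
Suppose first that $N$ is a connected sum of products.
For $0<j<n/2$, there are $\beta_j$ summands $S^j\times S^{n-j}$.
Assign to each of them one pair from an optimal bijection between the two multisets $\Ext_j$.

If $n=2p$, the intersection form on $H_p(N)$ is alternating.
For $t$ as in Lemma~\ref{lem:dual}, the radical of its restriction to $F_t$ is $F_t\cap G_t$.
Hence $\dim F_t/(F_t\cap G_t)$ is even.
This dimension is the number of points of $\Ext_p$ with both coordinates below $t$.
By symmetry, it follows that every diagonal point has even multiplicity.
So $\Ext_p$ is the sum of a multiset $\eta$ in $\{b\le d\}$ and its mirror image.
Let $\eta$ and $\eta'$ be these multisets for $\mu$ and $\nu$.

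The folding map $(b,d)\mapsto(\min(b,d),\max(b,d))$ is $1$-Lipschitz.
Folding an optimal bijection gives a $2$-regular bipartite multigraph on $\eta\sqcup\eta'$ with edges of length at most $\delta$.
Such a graph has a perfect matching, and we assign its pairs to the summands $S^p\times S^p$.

On the projective plane, $\Ext_1$ is one diagonal point, which we use as $(c_x,c_x)$.

On the Klein bottle, $\Ext_1$ is either a mirror pair or two diagonal points, so it arises from some $(c_w,c_x)$.
If $\mu$ and $\nu$ are of the same kind, their values differ by at most $\delta$, because sorting two numbers is $1$-Lipschitz.
If they are of different kinds, any bijection compares each of the two diagonal values with both coordinates of the mirror pair.
Again the values differ by at most $\delta$.
\end{proof}

\subsection{A Parity Obstruction}

We begin with an observation about nearby diagrams.
Let $\mu$ be the diagram of a function on a $2p$-manifold, and let $\varepsilon>0$ be less than half the distance between any two distinct points of its $\Ext_p$.
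Let $\nu$ be another such diagram with $d_B(\mu,\nu)<\varepsilon$.
An optimal bijection sends each point of $\Ext_p$ in $\nu$ to the unique nearest point in $\mu$.
By uniqueness, this \emph{nearest point map} commutes with reflection in the diagonal.

Let $\sigma(\mu)$ be the number of points $(c,c)\in\Ext_p$ with $c<0$, counted with multiplicity, and put
\[
\Phi(\mu)=(-1)^{\sigma(\mu)}\min_{z\in\Ext_p}\|z\|,
\]
with $\Phi(\mu)=0$ if $\Ext_p$ is empty.

\begin{lem}\label{lem:parity}
For continuous functions $f,g$ on a $2p$-manifold,
\[
|\Phi(\Dgm(f))-\Phi(\Dgm(g))|\le\|f-g\|_\infty.
\]
\end{lem}

\begin{proof}
The function $|\Phi|$ is $1$-Lipschitz for $d_B$.
We claim that the sign of $\Phi$ is locally constant where $\Phi\ne0$.
Under the nearest point map, the preimage of an off-diagonal point contains no diagonal points.
The preimage of a point $(c,c)$ of multiplicity $q$ is a symmetric multiset of $q$ points, so its number of diagonal points has the parity of $q$.
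Since $c\ne0$, the coordinates of these points have the sign of $c$ once $\varepsilon$ is small.
This proves the claim.

If the two values of $\Phi$ do not have opposite signs, the lemma follows from stability.
Otherwise, $\Phi$ vanishes at the diagram of some $u=(1-s)f+sg$ with $0<s<1$.
Then
\[
|\Phi(\Dgm(f))|+|\Phi(\Dgm(g))|\le\|f-u\|_\infty+\|u-g\|_\infty=\|f-g\|_\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:example}
Let $p,r\ge1$, and let $N$ be the connected sum of $\RP^{2p}$ and $r$ copies of $S^p\times S^p$.
If $p=1$, further projective planes may be added as summands.
There are functions on $N$ whose diagrams satisfy $d_B(\mu,\nu)\le1$ and $|\Phi(\mu)-\Phi(\nu)|=r+\frac12$.
\end{lem}

\begin{proof}
Put $\rho=(2r+1)/4$ and $M=-m=\rho+1$.
Starting from $(-\rho,-\rho)$, mark $4r+2$ points at unit steps of arc length around the boundary of $[-\rho,\rho]^2$.
Those with even index are $(-\rho,-\rho)$ and $r$ mirror pairs.
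Those with odd index are $(\rho,\rho)$ and $r$ mirror pairs.
Advancing by one step is a bijection of cost at most $1$ between the two sets.

For $p=1$, Lemma~\ref{lem:mfd} realizes each of the two sets as $\Ext_1$, with no ordinary points.
We give any further projective planes the value $M$, which adds the same points $(M,M)$ to both diagrams.

For $p>1$, use the same construction with $\RP^p\subset\RP^{2p}$ in place of a projective line.
Triangulate it with $\RP^{p-1}$ as a full subcomplex containing the base point.
Assign the value $m$ to the vertices of $\RP^{p-1}$ and the value $c=\mp\rho$ to the others.
The homology of $\RP^p$ injects into that of $N$, so there are again no ordinary points.
The class of $\RP^p$ has self-intersection $1$, so it contributes $(c,c)$ to $\Ext_p$.
For $j<p$, the only point of $\Ext_j$ is $(m,M)$.

In all cases $d_B(\mu,\nu)\le1$, while $\Phi(\mu)=-\rho$ and $\Phi(\nu)=\rho$.
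\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mfd}(b)]
For even $n$, the distance $\max\{d_B(\mu,\nu),|\Phi(\mu)-\Phi(\nu)|\}$ is stable by Lemma~\ref{lem:parity}.
By Lemma~\ref{lem:example}, it is not bounded by any multiple of $d_B$.

For odd $n\ge3$, two diagrams at finite distance come from manifolds with the same Betti numbers.
Take the connected sum of $\beta_j$ copies of $S^j\times S^{n-j}$ for all $0<j<n/2$.
There is no middle degree, so the first paragraph of the proof of (a) realizes both diagrams on this manifold at their bottleneck distance.
Hence every stable distance is at most $d_B$.

For $n=1$, let $D$ be a stable distance on the circle.
By uniform approximation and stability of both distances, it suffices to prove $D\le d_B$ for PL functions.
Apply Lemma~\ref{lem:tracks} to two such diagrams at distance $\delta$.
Interpolate $m$, $M$, and the finitely many points $(b_\alpha,d_\alpha)$ of $\Ord_0$ linearly over $[0,1]$.
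Divide $[0,1]$ into finitely many intervals on each of which the points can be numbered so that $d_1\le\dots\le d_r$.
On such an interval, consider the polygon with consecutive vertex values
\[
m,\ d_1,\ b_1,\ d_2,\ b_2,\ \dots,\ d_r,\ b_r,\ M.
\]
At levels $b_\alpha\le t<d_\alpha$, the vertex with value $b_\alpha$ lies in its own component, which joins that of the first vertex at $t=d_\alpha$.
So the polygon realizes the interpolated diagram.
Its values change with speed at most $\delta$.
Summing over the intervals gives $D\le\delta$.
\end{proof}

\subsection{The Universal Distance on a Surface}

\begin{proof}[Proof of Theorem~\ref{thm:mfd}(c)]
Let $\hat d$ be the length metric induced by $d_B$ on the diagrams of functions on $N$.
It is stable, because the path $s\mapsto\Dgm((1-s)f+sg)$ has length at most $\|f-g\|_\infty$.
In the cases covered by (a), every stable distance is at most $d_B$, and $d_B\le\hat d$.
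So $\hat d=d_B$, and this distance is universal.

Now let $N$ be the connected sum of $h\ge3$ projective planes, and let $D$ be a stable distance on $N$.
Fix $\mu$, and let $\nu$ be close enough for the nearest point map to be defined.
Group $\Ext_1$ of $\nu$ into $r$ mirror pairs and $h-2r$ diagonal points.
Their images group $\Ext_1$ of $\mu$ in the same way, except that a mirror pair may become a double point on the diagonal.
Write $N$ as the connected sum of $r$ Klein bottles and $h-2r$ projective planes.
Assign the sorted coordinates $c_w\le c_x$ of each mirror pair to a Klein bottle, and each diagonal point to a projective plane.
Lemma~\ref{lem:mfd} then realizes $\mu$ and $\nu$ on $N$ at their bottleneck distance.
Thus every $\mu$ has a neighborhood on which $D(\mu,\cdot)\le d_B(\mu,\cdot)$.

By compactness, any continuous path of diagrams has a finite subdivision in which, of any two consecutive points, one lies in this neighborhood of the other.
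Summing along the subdivision gives $D\le\hat d$, so $\hat d$ is universal.

Finally, $N$ is the connected sum of a torus and $h-2\ge1$ projective planes.
Lemmas~\ref{lem:parity} and \ref{lem:example} with $p=r=1$ give two diagrams with $d_B\le1$ and $\hat d\ge\frac32$.
\end{proof}

\end{document}
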